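\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{The Gross-Pitaevskii equations of a stationary condensate of gravitons: a no-hair theorem at arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Cunillera and Germani found that a static and spherically symmetric Bose-Einstein condensate of gravitons is a gravastar bounded by an infinite redshift surface. In this paper we drop both symmetry assumptions. We consider the Gross-Pitaevskii equations of a stationary condensate of arbitrary topology, with either a timelike Killing vector or maximal slices. We prove that, if its boundary is an axisymmetric sphere of area $A$, every parallel of the boundary has length $C\leq\sqrt{\pi A}$, with equality only for a round sphere. The Kerr horizon violates this bound at every non-zero spin. Thus no such condensate, or gravastar with $p=-\rho$, can be matched to it, whatever the stresses on the surface. This obstruction was known only in the slow rotation expansion. At zero spin exactly two condensates have the Schwarzschild sphere as their only boundary: the de Sitter gravastar and a $\mathbb Z_2$ quotient of the Nariai geometry.}

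\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Dvali and G\'omez \cite{dvali} proposed that a black hole is a Bose-Einstein condensate (BEC) of $N$ soft gravitons. After a first study of such a condensate on a Schwarzschild background \cite{alfaro}, Cunillera and Germani \cite{CG} identified the condensate with the geometry itself. Their Gross-Pitaevskii (GP) equations follow from
\begin{equation}
\delta H-\mu\,\delta N=0\ ,\label{variation}
\end{equation}
where $H$ is the gravitational Hamiltonian and $\mu$ the chemical potential. With a static and spherically symmetric ansatz they obtained a de Sitter ball, joined to the Schwarzschild exterior on the infinite redshift surface $r=r_s$. This is the gravastar of Mazur and Mottola \cite{MM}. The construction was extended to $f({\cal R})$ gravity and to higher dimensions in \cite{latief}, with the same symmetries.

Black holes, however, rotate, and one would like to know whether the condensate can rotate too. So far this question has been studied perturbatively, in the language of gravastars. Rutkowski and Rostworowski \cite{RR} allowed the matching surface to be displaced, and found that the matching to Kerr fails at third order in the spin. Beltracchi, Gondolo and Mottola \cite{BGM} matched exactly on the null surface, and found at second order a singular core, where their expansion breaks down. Both works expand around de Sitter. They leave open that non-linear effects regularise the core, that solutions appear at finite spin, or that the interior has another topology.

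One cannot dismiss these possibilities by invoking the uniqueness of de Sitter space. Even in the static and simply connected case, that is a conjecture of Boucher, Gibbons and Horowitz \cite{BGH} (see \cite{ambrozio,farias} for partial results). Moreover, non-spherical static solutions with a positive cosmological constant and several horizons do exist \cite{dias,lefloch,ozuch}.

Here we solve the matching problem on the infinite redshift surface without any expansion. For the stationary condensates defined by conditions (i)--(iii) of the next section, which involve no spatial symmetry and no restriction on the topology, we prove the following.
\begin{itemize}
\item[(A)] {\it The interior is static and the chemical potential is negative.}
\item[(B)] {\it If the surface of the condensate is a sphere of area $A$ with an axisymmetric induced metric, the length $C$ of each of its parallels obeys}
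\begin{equation}
C^2\leq\pi A\ .\label{hoop}
\end{equation}
{\it Equality holds only for the equator of a round sphere.}
\item[(C)] {\it If the surface is isometric to the horizon of a Kerr or Kerr-(anti-)de Sitter black hole, the spin vanishes. If there is no other boundary, the interior is then either the de Sitter static patch or the antipodal quotient of the Nariai static patch.}
\end{itemize}
Only the continuity of the induced metric enters (C), so the surface layer may carry any energy, tension and angular momentum.

The proof has four steps. We first adapt the staticity arguments of Lichnerowicz \cite{lich} and of Sudarsky and Wald \cite{SW}. We then show that the interior inherits the symmetries of its surface. Next we bound the tidal forces by a maximum principle. For smooth closed Einstein four-manifolds with a torus symmetry, such curvature estimates are due to Li and Sun \cite[section 7]{LS} and to Broder and Lafuente \cite[section 2]{BL}. We prove them in the form we need, in which the Euclidean section may have conical singularities. Finally we turn the tidal bound into \eqref{hoop}.

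\section{Constructing and solving the stationary GP equations}

Consider a time independent metric in ADM form,
\begin{equation}
ds^2=-L^2dt^2+g_{ij}(dx^i+X^idt)(dx^j+X^jdt)\ ,\label{metric}
\end{equation}
on the spatial region $\Sigma$ filled by the condensate. Let $k_{ij}$ be the extrinsic curvature of $\Sigma$, $k$ its trace and ${\cal R}$ the Ricci scalar of $g$. Up to boundary terms,
\begin{equation}
H=\frac{1}{16\pi G}\int_\Sigma dV\left[L\left(k_{ij}k^{ij}-k^2-{\cal R}\right)+2X^i\nabla^j(k_{ij}-kg_{ij})\right]\ .
\end{equation}
We count gravitons as in \cite{CG}. The volume is $V=4\pi\lambda_g^3/3$, where $\lambda_g$ is the graviton wavelength, and $N$ is $\lambda_g$ times the spatial average of the redshifted energy $LM$, where $M>0$ is the mass seen from infinity. Writing $\mu=-\gamma/\lambda_g$, we have
\begin{equation}
\mu N=-\frac{\Lambda}{8\pi G}\int_\Sigma L\,dV\ ,\qquad \Lambda\equiv\frac{8\pi G\gamma M}{V}\ .\label{muN}
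\end{equation}
As in \cite{CG}, the constant $\Lambda$ is held fixed in \eqref{variation}. Varying the lapse, the shift, the momentum and the metric in the interior, we obtain the GP equations
\begin{gather}
{\cal R}+k^2-k_{ij}k^{ij}=2\Lambda\ ,\qquad \nabla^j(k_{ij}-kg_{ij})=0\ ,\label{gp1}\\
\nabla_{(i}X_{j)}=Lk_{ij}\ ,\label{gp2}\\
\nabla_i\nabla_jL=L\left({\cal R}_{ij}+kk_{ij}-2k_{il}k^l{}_j-\Lambda g_{ij}\right)+{\cal L}_Xk_{ij}\ .\label{gp3}
\end{gather}
These are the stationary Einstein equations with cosmological constant $\Lambda$. Our results therefore apply equally to a gravastar with equation of state $p=-\rho$. We assume nothing about the value or the sign of $\Lambda$.

By a {\it stationary condensate} we mean a solution with the following properties.
\begin{itemize}
\item[(i)] $\Sigma$ is a compact connected manifold with non-empty boundary. The fields $g_{ij}$, $k_{ij}$, $L$ and $X^i$ are smooth up to the boundary, and $L>0$ in the interior.
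\item[(ii)] $L=0$ and $X=0$ on $\partial\Sigma$.
\item[(iii)] Either $|X|<L$ throughout the interior, or $k=0$ throughout the interior.
\end{itemize}
Condition (i) is regularity. Condition (ii) says that the boundary is an infinite redshift surface, as in \cite{CG,BGM}, and that the condensate is in equilibrium in the frame rotating with it. We call $S$ the component of $\partial\Sigma$ that faces the exterior. Other components, which would be co-rotating horizons inside the condensate, are allowed.

The first option in (iii) says that $\partial_t$ is timelike, so that the redshifted energy of a graviton at rest is real. The second allows ergoregions. It contains the usual ansatz for a rotating star, used in \cite{BGM},
\begin{equation}
ds^2=-L^2dt^2+U^2(d\phi-\Omega\,dt)^2+h_{ab}\,dx^adx^b\ ,
\end{equation}
with all functions depending on $(x^1,x^2)$. Indeed, if $\Omega_S$ is the angular velocity of the surface, the co-rotating shift $X=(\Omega_S-\Omega)\partial_\phi$ has no divergence, and \eqref{gp2} gives $k=0$.

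\subsection{The interior is static}

Let $\ell$ be the distance from the boundary. On $\partial\Sigma$ the tangential derivatives of $X$ vanish, and so does $\nabla_{(i}X_{j)}$. Hence $\nabla X=0$ there, that is, $X=O(\ell^2)$.

On the other hand, $dL$ vanishes nowhere on $\partial\Sigma$. To see this, note that \eqref{gp3} and the derivative of \eqref{gp2} express $\nabla\nabla L$ and $\nabla\nabla X$ linearly in terms of $(L,dL,X,\nabla X)$. These four fields thus obey a linear homogeneous ordinary differential equation along any curve. If they all vanished at one point, $L$ would vanish identically.

Suppose first that $k=0$. Then $\nabla^jk_{ij}=0$ and, as in \cite{SW},
\begin{equation}
\int_\Sigma L\,k_{ij}k^{ij}\,dV=\int_\Sigma\nabla_i(k^{ij}X_j)\,dV=0\ .
\end{equation}
So $k_{ij}=0$ and $X$ is a Killing vector of $g$. Since it vanishes on the boundary together with its derivative, $X=0$.

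Suppose instead that $|X|<L$. We rewrite \eqref{metric} as
\begin{equation}
ds^2=-\hat L^2(dt+\omega)^2+\hat g\ ,\quad \hat L^2=L^2-|X|^2\ ,\quad\omega_i=-\frac{X_i}{\hat L^2}\ ,\quad \hat g_{ij}=g_{ij}+\frac{X_iX_j}{\hat L^2}\ .
\end{equation}
By the boundary behaviour just found, $\hat L$, $\omega$ and $\hat g$ are smooth up to $\partial\Sigma$, where $\hat g=g$ and $d\hat L=dL$. The mixed Einstein equations read $\hat\nabla^i\big(\hat L^3(d\omega)_{ij}\big)=0$. Contracting with $\omega^j$ and integrating by parts gives $\int\hat L^3|d\omega|^2d\hat V=0$. Thus $\omega$ is closed, and a local redefinition of $t$ removes it. From now on we drop the hats.

In both cases we are left with the static equations
\begin{equation}
\nabla^2L=L(\Ric-\Lambda g)\ ,\qquad{\cal R}=2\Lambda\ ,\label{static}
\end{equation}
where $\nabla^2$ is the Hessian, and the boundary metric is unchanged. The trace is $\Delta L=-\Lambda L$, whence
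\begin{equation}
\Lambda\int_\Sigma L\,dV=\oint_{\partial\Sigma}|dL|\,dA>0\ .
\end{equation}
Therefore $\Lambda>0$ and, by \eqref{muN}, $\mu<0$.

We now use a theorem of Ambrozio \cite[Theorem B(i)]{ambrozio}: a compact oriented three-manifold solving \eqref{static} with $\Lambda>0$, with $L>0$ inside and $L=0$ on the boundary, has finite fundamental group. We apply it to $\Sigma$, or to its orientable double cover. It follows that $\omega$ is exact, which completes the proof of (A). It also follows that the universal cover $\tilde\Sigma$ is compact.

\subsection{Extending the symmetries of the surface}\label{symmetry}

By \eqref{static}, the Hessian of $L$ vanishes on the boundary. Each boundary component is then totally geodesic and has constant $|dL|$. Near a given component, normalising $L$ so that this constant is one, we can write
\begin{equation}
g=d\ell^2+q_\ell\ ,\qquad L=\ell\,e^{v}\ ,\qquad q_\ell=q+O(\ell^2)\ ,\qquad v=O(\ell^2)\ .
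\end{equation}
With $\tau$ of period $2\pi$, the metric $g+L^2d\tau^2$ closes at $\ell=0$ to a $C^2$ Einstein metric. Such metrics are real analytic in harmonic coordinates \cite{DK}. Hence $g$ and $L$ are analytic in the interior, while $q_\ell$ and $v$ are analytic and even in $\ell$ near $\ell=0$ (see also \cite{chrusciel}). In particular, the fields continue analytically a little beyond each boundary component.

Let $\chi=\frac12q_\ell^{-1}\partial_\ell q_\ell$, and let $D$ and $K_\ell$ be the covariant derivative and the Gauss curvature of $q_\ell$. With a dot for $\partial_\ell$, the Einstein equations along the surfaces of constant $\ell$ are
\begin{align}
\dot\chi+\frac{\chi}{\ell}&=(K_\ell-\Lambda)\,{\bf 1}-DDv-Dv\otimes Dv-(\tr\chi+\dot v)\chi\ ,\label{rec1}\\
\ddot v+\frac{2\dot v+\tr\chi}{\ell}&=-\Lambda-D\cdot Dv-|Dv|^2-(\tr\chi+\dot v)\dot v\ .\label{rec2}
\end{align}
Insert $q_\ell=\sum q_{(j)}\ell^j$ and $v=\sum v_{(j)}\ell^j$. For $j\geq2$, the terms of order $\ell^{j-2}$ determine
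\begin{equation}
\frac{j^2}{2}\,q_{(j)}\qquad\text{and}\qquad j(j+1)v_{(j)}+\frac j2\tr q_{(j)}
\end{equation}
covariantly in terms of lower coefficients. As is familiar for non-degenerate horizons \cite{moncrief}, the solution near the boundary is thus fixed by the boundary data, here $q$ and $\Lambda$. Every isometry of $q$ therefore preserves $g$ and $L$ in a collar. The first order gives
\begin{equation}
\chi=B\,\ell\,{\bf 1}+O(\ell^3)\ ,\qquad B=\tfrac12(K-\Lambda)\ ,\label{B}
\end{equation}
where $K$ is the Gauss curvature of the boundary.

From now on $S$ is an axisymmetric sphere, with metric $q=dz^2+U(z)^2d\phi^2$ and $\phi$ of period $2\pi$. Being simply connected, it lifts isometrically to a boundary component of $\tilde\Sigma$. In the collar, $\eta=\partial_\phi$ is a Killing vector preserving $L$. It is also hypersurface orthogonal, because $\phi\to-\phi$ is an isometry.

On a simply connected analytic Riemannian manifold, a Killing vector given on a connected open set extends to the whole manifold \cite{nomizu}. We apply this to $\tilde\Sigma$, slightly continued beyond its boundary. By analyticity, the identities $\eta(L)=0$ and $\eta\wedge d\eta=0$ hold everywhere. In particular $\eta$ is tangent to all boundary components. Its zeros form geodesics, which we call the axis. Away from the axis we have locally
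\begin{equation}
g=h+U^2d\phi^2\ ,\qquad U=|\eta|\ ,
\end{equation}
with $h$ a two-dimensional metric.

\subsection{Tidal forces in the condensate}\label{tidal}

We work on $\tilde\Sigma$ and define
\begin{equation}
\varrho=UL\ ,\qquad f=\log(UL)\ ,\qquad u=\log(U/L)\ .
\end{equation}
The set $\varrho=0$ is the union of the boundary and the axis. Its complement is connected. The tidal tensor
\begin{equation}
{\cal E}\equiv\frac{2\Lambda}{3}g-\Ric=-\frac{\nabla^2L}{L}-\frac\Lambda3g
\end{equation}
is smooth on $\tilde\Sigma$. It is traceless and divergence free, because ${\cal R}=2\Lambda$. For $\varrho>0$ we decompose it as
\begin{equation}
{\cal E}=\frac w2\,h+\sigma-w\,U^2d\phi^2\ ,
\end{equation}
where $\sigma$ is a traceless two-dimensional tensor with eigenvalues $\pm s$, $s\geq0$. We will show that
\begin{equation}
\text{either}\quad{\cal E}\equiv0\ ,\qquad\text{or}\quad w>0\ \text{ and }\ s\leq\tfrac32w\ \text{ everywhere on }\tilde\Sigma\ .\label{pinch}
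\end{equation}

Let us first look at $\varrho=0$. On the axis, rotational invariance makes ${\cal E}$ isotropic in the plane normal to the axis. On the boundary, \eqref{B} shows that the tangential part of ${\cal E}$ is $-(B+\Lambda/3)\,q$, and the mixed part vanishes by parity in $\ell$. In both cases the limiting directions of $\eta$ lie in the plane of isotropy. Thus $w$ and $s$ extend continuously to $\tilde\Sigma$, and ${\cal E}$ has eigenvalues $(2w,-w,-w)$ where $\varrho=0$. In particular
\begin{equation}
s=\tfrac32|w|\quad\text{where }\varrho=0\ ,\qquad 2w=K-\frac\Lambda3\quad\text{on the boundary}\ .\label{bc}
\end{equation}

In the rest of this subsection derivatives and contractions refer to $h$, whose Gauss curvature is $K_h$. The Ricci tensor of $g$ is $K_hh-\nabla^2U/U$ along $h$, with eigenvalue $-\Delta U/U$ along $\eta$. The three-dimensional Hessian of $L$ has eigenvalue $dU\cdot dL/U$ along $\eta$. Equations \eqref{static} then become
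\begin{gather}
\frac{\nabla^2U}{U}=\sigma-\Big(\frac\Lambda3+\frac w2\Big)h\ ,\qquad\frac{\nabla^2L}{L}=-\sigma-\Big(\frac\Lambda3+\frac w2\Big)h\ ,\label{hess}\\
K_h=-\frac{dU\cdot dL}{UL}=\frac\Lambda3-w\ .\label{Kh}
\end{gather}
In terms of $f$ and $u$ they imply
\begin{equation}
\Delta f=-2\Lambda-|df|^2\ ,\quad|du|^2-|df|^2=4K_h\ ,\quad\nabla^2u=2\sigma-\tfrac12(df\otimes du+du\otimes df)\ .\label{fu}
\end{equation}
Differentiating the last equality in \eqref{Kh} and using \eqref{hess}, we find
\begin{equation}
dw+\tfrac32w\,df=-\sigma(du)\ .\label{b1}
\end{equation}
The vanishing of the divergence of ${\cal E}$ reads $\frac12dw+\dv\sigma+(\frac32w+\sigma)(d\log U)=0$. With $d\log U=\frac12(df+du)$ and \eqref{b1}, this is
\begin{equation}
\dv\sigma+\tfrac12\sigma(df)=-\tfrac34w\,du\ .\label{b2}
\end{equation}
By \eqref{fu} and \eqref{b2}, the divergence of \eqref{b1} is
\begin{equation}
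\Delta w+\tfrac32df\cdot dw+\tfrac32w\Delta f=\tfrac34w|du|^2-4s^2+\tfrac32\sigma(df,du)\ .
\end{equation}
We eliminate the last term with \eqref{b1} and use \eqref{Kh} and \eqref{fu}. The result is
\begin{equation}
{\cal D}w=-3w^2-4s^2\ ,\qquad{\cal D}\equiv\Delta+3\,df\cdot\nabla-4\Lambda\ .\label{w}
\end{equation}

\paragraph{The sign of $w$.}
Since $\Lambda>0$, an $\eta$-invariant function $Z$ with ${\cal D}Z\leq0$ has no negative local minimum in the region $\varrho>0$. To control the set $\varrho=0$, where ${\cal D}$ is singular, we use the following consequence of \eqref{fu}:
\begin{equation}
{\cal D}\varrho^{\,n}=(n+2)\,\varrho^{\,n}\left(n|df|^2-2\Lambda\right)\ .\label{barrier}
\end{equation}
For $\epsilon>0$, the function $Z=w+\epsilon\varrho^{-2}$ obeys ${\cal D}Z\leq0$ and tends to $+\infty$ as $\varrho\to0$. So it is non-negative, and letting $\epsilon\to0$ gives $w\geq0$. By the strong maximum principle, either $w\equiv0$ or $w>0$ wherever $\varrho>0$. In the first case \eqref{w} gives $s\equiv0$ and ${\cal E}\equiv0$.

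In the second case $w$ is positive also at $\varrho=0$. Indeed,
\begin{equation}
|df|^2=\frac{|dU|^2}{U^2}+\frac{|dL|^2}{L^2}-2K_h\ ,
\end{equation}
and $K_h$ is bounded. One of $U$ and $L$ is at most $\sqrt\varrho$, and the gradient of each is bounded away from zero near its zero set. Thus $\varrho|df|^2$ has a positive lower bound for small $\varrho$. By \eqref{barrier}, ${\cal D}(1+\sqrt\varrho)>0$ in some region $0<\varrho\leq\varrho_0$. Choose $c_0>0$ such that $w\geq c_0(1+\sqrt\varrho)$ on the compact set $\varrho=\varrho_0$. The previous argument, applied in this region to $Z=w-c_0(1+\sqrt\varrho)+\epsilon\varrho^{-2}$, gives $w\geq c_0$ there.

\paragraph{The bound on $s$.}
The ratio $s/w$ is now continuous on $\tilde\Sigma$ and, by \eqref{bc}, equals $3/2$ where $\varrho=0$. Suppose that its maximum is larger. It is then attained at a point with $\varrho>0$ and $s>0$. Near that point we set
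\begin{equation}
y=\log\frac sw\ ,\qquad\zeta=e^{-y}\ ,\qquad\psi=\log w+\tfrac32f\ .
\end{equation}
Equation \eqref{b1} says that $\sigma(du)=-w\,d\psi$, so that $|du|^2=\zeta^2|d\psi|^2$. From \eqref{Kh}, \eqref{fu} and \eqref{w} we get
\begin{equation}
\Delta\psi=\Big(\frac34\zeta^2-1\Big)|d\psi|^2-\frac{4w}{\zeta^2}\ ,\qquad2K_h+\Delta f=-6w-\zeta^2|d\psi|^2\ .\label{psi}
\end{equation}
Write $\sigma=s(e_1\otimes e_1-e_2\otimes e_2)$ in an orthonormal frame with $\nabla e_1=\vartheta\otimes e_2$. Then $\sigma^{-1}\dv\sigma=d\log s+2(\vartheta_2e_1-\vartheta_1e_2)$. Since $d\vartheta(e_1,e_2)=-K_h$, it follows that
\begin{equation}
\Delta\log s=2K_h+\dv(\sigma^{-1}\dv\sigma)\ .
\end{equation}
Moreover $\sigma^{-1}=\sigma/s^2$, so \eqref{b2} gives $\sigma^{-1}\dv\sigma=-\frac12df+\frac34\zeta^2d\psi$. Hence
\begin{equation}
\Delta y=2K_h+\Delta f+\tfrac34\dv(\zeta^2d\psi)-\Delta\psi\ .
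\end{equation}
Substituting \eqref{psi}, the right hand side factorises:
\begin{equation}
\Delta y+\frac32\zeta^2d\psi\cdot dy=\Big(1-\frac94\zeta^2\Big)\left[\frac{4w}{\zeta^2}+\Big(1-\frac{\zeta^2}{4}\Big)|d\psi|^2\right]\ .
\end{equation}
At the maximum of $y$ the left hand side is non-positive. The right hand side is positive there, because $\zeta<2/3$. This contradiction proves \eqref{pinch}.

\subsection{The shape of the surface}

If ${\cal E}\equiv0$, then $K=\Lambda/3$ by \eqref{bc} and $S$ is round. Consider the other case of \eqref{pinch}. The bound $s\leq3w/2$ is saturated on $S$, so we expand it to the next order in $\ell$.

Near $S$ and away from its poles, write $h=d\ell^2+P^2dz^2$ with $P=1$ on $S$. By \eqref{B}, both $\partial_\ell\log P$ and $\partial_\ell\log U$ equal $B\ell+O(\ell^3)$. By parity in $\ell$ and \eqref{bc}, the orthonormal components have the expansions
\begin{equation}
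w=w_0+w_2\ell^2+\dots\ ,\quad\sigma_{\ell\ell}=-\sigma_{zz}=\tfrac32w+b\,\ell^2+\dots\ ,\quad\sigma_{\ell z}=c\,\ell+\dots\ ,
\end{equation}
with coefficients depending on $z$. We also have $\partial_\ell\log L=1/\ell+O(\ell)$, $\partial_z\log L=O(\ell^2)$ and
\begin{equation}
(\dv\sigma)_\ell=\partial_\ell\sigma_{\ell\ell}+2\sigma_{\ell\ell}\,\partial_\ell\log P+P^{-1}\partial_z\sigma_{\ell z}\ .
\end{equation}
Let a prime denote $\partial_z$. At order $\ell^0$, the $z$ component of \eqref{b1} gives $c=w_0'$. At order $\ell$, the $\ell$ components of \eqref{b1} and \eqref{b2} give
\begin{align}
2w_2+3Bw_0-b+\frac{U'}{U}w_0'&=0\ ,\\
6w_2+9Bw_0+5b+2w_0''+\frac{U'}{U}w_0'&=0\ .
\end{align}
Subtracting three times the first equation from the second, we obtain $4b=-w_0''+U'w_0'/U$. Since $s^2=\sigma_{\ell\ell}^2+\sigma_{\ell z}^2$, it follows that
\begin{equation}
s-\frac32w=-\frac{\ell^2}{4}\left(w_0''-\frac{U'}{U}w_0'-\frac43\frac{w_0'^2}{w_0}\right)+O(\ell^4)\ .\label{expansion}
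\end{equation}
By \eqref{pinch}, the bracket is non-negative.\footnote{The vanishing of this bracket is the non-rotating case of the condition for a horizon to be of Petrov type D \cite{typeD}. It holds, for example, for Schwarzschild-de Sitter, where $s=3w/2$ everywhere.}

We now pass to the area coordinate $x$, defined by $dx=Udz$. Then
\begin{equation}
q=\frac{dx^2}{F}+Fd\phi^2\ ,\qquad F=U^2\ ,\qquad K=-\frac12F_{xx}\ ,\qquad|x|\leq x_0\equiv\frac{A}{4\pi}\ ,
\end{equation}
and $w_0''-U'w_0'/U=F\,\partial_x^2w_0$. Recalling that $2w_0=K-\Lambda/3>0$, we have found
\begin{equation}
K_{xx}\geq\frac43\,\frac{K_x^2}{K-\Lambda/3}\geq0\ .\label{convex}
\end{equation}
So in both cases of \eqref{pinch} the Gauss curvature is a convex function of $x$. This statement no longer involves the unknown $\Lambda$.

Smoothness at the poles requires $F(\pm x_0)=0$ and $F_x(\pm x_0)=\mp2$. The round sphere of the same area has $F_0=(x_0^2-x^2)/x_0$, which obeys the same conditions. Thus $F-F_0$ has a double zero at each pole. By the remainder formula of Hermite interpolation, for each interior $x$ there is an interior point $\bar x$ such that
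\begin{equation}
F(x)-F_0(x)=-\frac{1}{12}K_{xx}(\bar x)\,(x_0^2-x^2)^2\leq0\ .\label{profile}
\end{equation}
The parallel at $x$ has length $C=2\pi\sqrt{F(x)}$, and therefore
\begin{equation}
C^2\leq\pi A\left(1-\frac{x^2}{x_0^2}\right)\leq\pi A\ .
\end{equation}

If $C^2=\pi A$, then $x=0$ and $F-F_0$ has a third double zero there. By Rolle's theorem, the concave function $(F-F_0)_{xx}$ then has at least three distinct zeros, so it is non-positive everywhere. Its integral vanishes, so it is identically zero and $F=F_0$. This completes the proof of (B).

\subsection{Matching with the exterior}

Outside the condensate $\mu N=0$ and the geometry is a stationary vacuum solution ending on an infinite redshift surface. Under the usual hypotheses it must be Kerr. More precisely, the domain of outer communications of a stationary, asymptotically flat, $I^+$-regular, analytic vacuum spacetime with a connected non-degenerate horizon is that of a Kerr black hole \cite{CC}.

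At no extra cost we allow an exterior cosmological constant $\Lambda_e$, as in \cite{latief}, and take the exterior to be Kerr-(anti-)de Sitter with mass parameter $m>0$ and spin parameter $a$. The metric of its horizon sections is
\begin{equation}
q=\frac{r_+^2+a^2\cos^2\theta}{\Delta_\theta}\,d\theta^2+\frac{\Delta_\theta\,(r_+^2+a^2)^2\sin^2\theta}{\Xi^2\,(r_+^2+a^2\cos^2\theta)}\,d\phi^2\ ,\label{kerr}
\end{equation}
where $\Delta_\theta=1+\frac13\Lambda_ea^2\cos^2\theta$ and $\Xi=1+\frac13\Lambda_ea^2>0$. The horizon radius $r_+>0$ solves $(r_+^2+a^2)(1-\frac13\Lambda_er_+^2)=2mr_+$.

Whatever the stress tensor of the surface layer, the first junction condition requires $S$ to be isometric to \eqref{kerr}. The area and the equatorial length of this metric are
\begin{equation}
A=\frac{4\pi(r_+^2+a^2)}{\Xi}\ ,\qquad C=\frac{2\pi(r_+^2+a^2)}{\Xi\,r_+}\ ,
\end{equation}
so that
\begin{equation}
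\frac{C^2}{\pi A}=1+\frac{2ma^2}{\Xi\,r_+(r_+^2+a^2)}\ .
\end{equation}
Comparing with \eqref{hoop}, we conclude that
\begin{equation}
a=0\ .
\end{equation}
The exterior surface gravity has played no role, so extremal exteriors are excluded as well.

For $\Lambda_e=0$ the bound has a simple meaning. There $C=4\pi GM$ and $A=16\pi G^2M_{irr}^2$, where $M_{irr}$ is the irreducible mass, so \eqref{hoop} reads $M\leq M_{irr}$. In other words, the condensate can have no rotational energy. The bound also measures the mismatch: at equal area, the equator of Kerr is longer than every parallel of the condensate by at least the factor $M/M_{irr}$, which reaches $\sqrt2$ at extremality.

\subsection{The effective geometry and the parameters of the BEC}

It remains to find the condensates for which $S$ is round. We call its radius $r_s$. By section \ref{symmetry}, $g$ is spherically symmetric near $S$, and hence conformally flat there. By analyticity its Cotton tensor vanishes everywhere.

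We can then use the classification of Kobayashi and Lafontaine \cite{KL} (see also \cite{ambrozio}). A compact, locally conformally flat solution of \eqref{static} with $\Lambda>0$, with $L>0$ inside and $L=0$ on the boundary, is covered by one of three spaces: the de Sitter hemisphere, the Nariai cylinder, or the region between the two horizons of Schwarzschild-de Sitter with positive mass.

Suppose that $S$ is the only boundary of $\Sigma$. Then all boundary components of $\tilde\Sigma$ are isometric to $S$, and their number is the order of $\pi_1(\Sigma)$. This excludes Schwarzschild-de Sitter, whose horizons have different areas. The hemisphere has one boundary component, so it coincides with $\Sigma$. Up to a rescaling of time,
\begin{equation}
ds^2=-\sin^2\!\Big(\frac{\ell}{r_s}\Big)dt^2+d\ell^2+r_s^2\cos^2\!\Big(\frac{\ell}{r_s}\Big)d\Omega^2\ ,\qquad\Lambda=\frac{3}{r_s^2}\ ,\label{dS}
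\end{equation}
with $0\leq\ell\leq\pi r_s/2$. This is the gravastar of \cite{CG}.

The cylinder has two boundary components, so $\Sigma$ is its quotient by an isometric involution exchanging them. This involution acts without fixed points on the middle sphere, and is therefore antipodal there. We get
\begin{equation}
ds^2=-\sin^2\!\Big(\frac{\ell}{r_s}\Big)dt^2+d\ell^2+r_s^2\,d\Omega^2\ ,\qquad\Lambda=\frac{1}{r_s^2}\ ,\label{nariai}
\end{equation}
again with $0\leq\ell\leq\pi r_s/2$, and with antipodal points of the sphere $\ell=\pi r_s/2$ identified. Both \eqref{dS} and \eqref{nariai} satisfy (i)--(iii) and have the required boundary metric. This completes the proof of (C).

The space \eqref{nariai} is $\mathbb{RP}^3$ with a ball removed, and is a known static solution \cite[section 7]{ambrozio}. It lies outside the ansatz of \cite{CG} because its areal radius is constant and cannot serve as a coordinate.

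Finally, let $\Lambda_e=0$, so that $r_s=2GM$, and write $\lambda_g=\kappa r_s$ as in \cite{CG}. Then $\kappa^3=3V/(4\pi r_s^3)$, and \eqref{muN} gives $\gamma=\Lambda V/(4\pi r_s)$. The two condensates have\footnote{The values printed in \cite{CG} are $\gamma=1.33$ and $\kappa=1.10$. The transcendental equation given there yields instead $\gamma=3\pi/4$ when the boundary is at $r_s$. The value $\kappa\simeq1.33$ was also found in \cite{latief}.}
\begin{align}
\text{de Sitter:}&\qquad V=\pi^2r_s^3\ ,\qquad\ \ \gamma=\frac{3\pi}{4}\ ,\qquad\kappa=\Big(\frac{3\pi}{4}\Big)^{1/3}\simeq1.33\ ,\\
\text{Nariai}/\mathbb Z_2\text{:}&\qquad V=2\pi^2r_s^3\ ,\qquad\gamma=\frac{\pi}{2}\ ,\qquad\ \ \kappa=\Big(\frac{3\pi}{2}\Big)^{1/3}\simeq1.68\ .
\end{align}
In both cases the curvature is of order $r_s^{-2}$, and so it is sub-Planckian for large masses.

\section{Conclusions}

We have studied the GP equations of a stationary condensate of gravitons without assuming any spatial symmetry or any particular topology. If the surface of the condensate is an axisymmetric sphere, it can never be oblate, in the precise sense of \eqref{hoop}. A rotating Kerr horizon always is. Hence the spherical symmetry assumed in \cite{CG} is a consequence of the GP equations and of the matching, and the de Sitter gravastar is the only solution on a ball. Allowing any topology with a single boundary adds exactly one more solution, the quotient of Nariai.

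Within the class (i)--(iii), the obstruction found in \cite{BGM} is therefore not an artefact of the slow rotation expansion. It persists at every spin and for every value of the chemical potential. Nor can it be avoided by hiding the core behind co-rotating horizons.

A condensate describing a rotating black hole must then give up one of our assumptions. It could end at finite redshift or on a thick layer, be time dependent in the co-rotating frame, contain singular defects, or violate both options in (iii). Alternatively, the graviton number could depend on the geometry in a way different from \eqref{muN}. Our argument does not address these possibilities, nor the dynamical stability of the two static solutions.

\end{document}
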